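\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\stirling}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\stirlingsec}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\Lah}[4]{{\rm Lah}[#1,\,#2]_{#3,\,#4}}
\newcommand{\Normal}[2]{{\rm N}[#1;\,#2]}
\newcommand{\todistr}{\overset{{\rm d}}{\underset{n\to\infty}\longrightarrow}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
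\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Finite differences and central limit theorems for the $(r,s)$-Lah distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the four central limit theorems for the $(r,s)$-Lah distribution due to Iksanov, Kabluchko, Marynych and Wachtel. The generating polynomial of this distribution is an iterated finite difference of a product of linear factors. It therefore has no zeros in the open right half-plane, which gives a Berry--Esseen bound valid for all values of the parameters. The product rule, applied to the same finite difference, expresses the mean and the variance as sums of nonnegative terms, from which the normalizations are read off. The only external result used is the classical Berry--Esseen inequality. We also give a brief counting proof of the representation of the distribution by Hoppe trees.
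\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{\texorpdfstring{$r$}{r}-Stirling numbers and the \texorpdfstring{$(r,s)$}{(r,s)}-Lah distribution}
Products of a Stirling number of the first kind and one of the second kind govern the size of shortest path trees~\cite{HHM} and the expected face numbers of convex and positive hulls of random walks~\cite{KM,KS}. Iksanov, Kabluchko, Marynych and Wachtel~\cite{IKMW} placed the resulting probability laws in one family, which we now recall.

Write $y^{n\uparrow}=y(y+1)\cdots(y+n-1)$ and $\Delta g(y)=g(y+1)-g(y)$. The $r$-Stirling numbers of the two kinds, see~\cite{Broder,Carlitz}, are given by
\begin{equation}\label{eq:stirling}
(y+r)^{n\uparrow}=\sum_{j=0}^n\stirling{n}{j}_r y^j,
\qquad
\stirlingsec{j}{k}_s=\frac{\Delta^k y^j}{k!}\bigg|_{y=s}.
\end{equation}

\begin{definition}[\cite{IKMW}]
Let $n\in\N$, $k\in\{0,\dots,n\}$ and real $r,s\geq0$ satisfy $k+r+s>0$. Such parameters are called \emph{admissible}. A random variable $X$ has the \emph{$(r,s)$-Lah distribution} $\Lah{n}{k}{r}{s}$ if
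\[
\E[t^X]=\frac{P(t)}{P(1)},\qquad\text{where}\qquad
P(t):=\sum_{j=k}^n\stirling{n}{j}_r\stirlingsec{j}{k}_s t^j .
\]
\end{definition}

Replace $y$ by $ty$ in the first formula of~\eqref{eq:stirling} and apply the second one term by term. This gives the identity on which the paper rests:
\begin{equation}\label{eq:difference}
P(t)=\frac{(\Delta^k f_t)(s)}{k!},\qquad\text{where}\qquad
f_t(y):=\prod_{\ell=1}^n(ty+r+\ell-1).
\end{equation}

\subsection{Central limit theorems}
Let $L(n,k,r,s)$ be the mean of $\Lah{n}{k}{r}{s}$. Our aim is a simple proof of the following result, which comprises Theorems~7.1--7.4 of~\cite{IKMW}. As pointed out there, it settles Conjecture~2.4 of van der Hofstad, Hooghiemstra and Van Mieghem~\cite{HHM}, which concerns $(r,s)=(1,0)$.

\begin{theorem}[\cite{IKMW}]\label{thm:main}
Fix $r,s\geq0$ and let $X\sim\Lah{n}{k}{r}{s}$, where $k=k(n)$.
\begin{itemize}
\item[(a)] If $k\in\{0,1,\dots\}$ is constant and $k+s>0$, then
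\[
\frac{X-(k+s)\log n}{\sqrt{(k+s)\log n}}\todistr\Normal{0}{1}.
\]
\item[(b)] If $k\to\infty$ and $k/n\to0$, then
\[
\frac{X-L(n,k,r,s)}{\sqrt{k\log(n/k)}}\todistr\Normal{0}{1}.
\]
\item[(c)] If $k/n\to\alpha\in(0,1)$, then
\[
\frac{X-L(n,k,0,0)}{\sqrt n}\todistr\Normal{0}{v(\alpha)},
\]
where
\[
v(\alpha):=-\frac{\alpha}{1-\alpha}-\frac{\alpha(\alpha+1)\log\alpha}{(1-\alpha)^2}
-\frac{\alpha^2\log^2\alpha}{(1-\alpha)^3}.
\]
\item[(d)] If $k/n\to1$ and $n-k\to\infty$, then
\[
\frac{X-L(n,k,r,s)}{\sqrt{n-k}}\todistr\Normal{0}{1/4}.
\]
\end{itemize}
\end{theorem}

Kabluchko and Marynych~\cite{KM} proved (a) and (c) for $r=s=0$, and Kabluchko and Steigenberger~\cite{KS} proved (a) for $r=s$. The general proof in~\cite{IKMW} starts from a representation by random compositions and uses a different argument in each regime. Parts (a) and (c) are reduced to the limit theorems of~\cite{KM}. Part (b) needs a conditional normal approximation, negative association and uniform moment bounds for the logarithms of the block sizes. Part (d) needs variance estimates for the number of blocks of each size. An unpublished proof by H.-K.~Hwang for $(r,s)=(1,0)$, based on singularity analysis and saddle points, is also reported in~\cite{IKMW}.

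Here normality is proved once, for all parameters, by locating the zeros of $P$. The regimes enter only when two explicit sums are estimated. We use neither random compositions with weights nor any earlier limit theorem for Lah distributions.

The general tools are not ours. Deducing normality from real zeros is Harper's method~\cite{Harper}, and its extension to zeros in the left half-plane is due to Lebowitz, Pittel, Ruelle and Speer~\cite[Theorem~3.1]{LPRS}. The comparison of moduli by which we control the zeros of a finite difference is classical and is associated with P\'olya and de Bruijn; see~\cite{deBruijn} and~\cite[Section~2]{KTV}. For $r=s$, formula~\eqref{eq:difference} appears as an alternating sum in~\cite[Lemma~3.6]{KS}; see also~\cite[Lemma~3.1]{KM}. The idea of approaching the Lah distribution through its zeros is raised, for $r=s=0$, in~\cite[Section~3]{KM}, where, to our recollection, the half-plane property is conjectured on numerical grounds. Closed formulas for the mean and the variance are given in~\cite[Corollary~2.2]{HHM} for $(r,s)=(1,0)$ and in~\cite[Section~3.1]{KS} for $r=s$; the latter also contains variance asymptotics for $k/n\to\alpha<1$. What we add is a proof of the half-plane property and a representation by random subsets that gives the variance without cancellations. We know of no earlier source for either.

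\vspace{2mm}

Section~\ref{sec:zeros} treats the zeros, Section~\ref{sec:moments} the first two moments, and Section~\ref{sec:limits} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:trees}, which is not needed for that proof, rederives the link with random trees.

\subsection{Notation}
Throughout, $[n]=\{1,\dots,n\}$, the parameters are admissible, $X\sim\Lah{n}{k}{r}{s}$, and
\[
m:=n-k,\qquad \mu:=\E[X]=L(n,k,r,s),\qquad \sigma^2:=\Var[X].
\]
The centered normal law with variance $v$ is $\Normal{0}{v}$, and $\Phi$ is the distribution function of $\Normal{0}{1}$. The coefficient of $x^n$ in a power series $F$ is $[x^n]F(x)$. Constants in $O(\cdot)$ depend only on $r$ and $s$.

\section{Zeros of the generating polynomial and normal approximation}\label{sec:zeros}

\begin{proposition}\label{prop:zeros}
If $\Re t>0$, then $P(t)\neq0$.
\end{proposition}

\begin{proof}
If $k=0$, then $r+s>0$, and every factor of $P(t)=f_t(s)$ has positive real part. Assume $k\geq1$.

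Let $g$ be a nonconstant complex polynomial all of whose zeros $\zeta$ satisfy $\Re\zeta\leq0$. If $\Re y\geq0$, then $|y+1-\zeta|>|y-\zeta|$ for every such $\zeta$. Multiplying these inequalities gives $|g(y+1)|>|g(y)|$. Hence all zeros of $\Delta g$ have negative real part.

The polynomial $f_t$ has degree $n\geq k$, and its zeros $-(r+\ell-1)/t$ have nonpositive real part. Applying the previous paragraph successively to $f_t,\Delta f_t,\dots,\Delta^{k-1}f_t$, we see that $\Delta^kf_t$ does not vanish at $s\geq0$. Now use~\eqref{eq:difference}.
\end{proof}

The Berry--Esseen inequality~\cite[Section~XVI.5, Theorem~2]{Feller} concerns independent centered random variables $Y_1,\dots,Y_d$ whose sum has variance $\sigma^2>0$. It states that the distribution function of $\sum_iY_i/\sigma$ differs from $\Phi$ by at most $6\sigma^{-3}\sum_i\E|Y_i|^3$. We apply it as in~\cite{LPRS}.

\begin{theorem}[Uniform normal approximation]\label{thm:BE}
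For all admissible parameters with $\sigma>0$,
\[
\sup_{x\in\R}\left|\P\left[\frac{X-\mu}{\sigma}\leq x\right]-\Phi(x)\right|\leq\frac{12}{\sigma}.
\]
\end{theorem}

\begin{proof}
The monic irreducible real factors of $P$ have the form $t-\zeta$ or $t^2-2t\Re\zeta+|\zeta|^2$, where $\zeta$ is a zero of $P$. Their coefficients are nonnegative by Proposition~\ref{prop:zeros}. Dividing each factor by its value at $1$ shows that $X$ is distributed as a sum of independent random variables $\eta_i$ with values in $\{0,1,2\}$. The variables $Y_i:=\eta_i-\E[\eta_i]$ satisfy $|Y_i|\leq2$, so $\sum_i\E|Y_i|^3\leq2\sigma^2$.
\end{proof}

\section{Stochastic representation and moments}\label{sec:moments}

For $i\in[m]$, put
\begin{equation}\label{eq:zxp}
z_i:=k+r+s+i-1,\qquad x_i:=\frac{i}{m+1},\qquad p_i:=\frac{s+k(1-x_i)}{z_i}.
\end{equation}

\subsection{Representation in terms of random subsets}

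\begin{proposition}\label{prop:representation}
Let $S_1<\dots<S_m$ be the elements of a uniformly chosen $m$-subset $S$ of $[n]$. Given $S$, let $\xi_1,\dots,\xi_m$ be independent, with
\[
\P[\xi_i=1\,|\,S]=\frac{s+k+i-S_i}{z_i},\qquad
\P[\xi_i=0\,|\,S]=\frac{r+S_i-1}{z_i}.
\]
Then $k+\xi_1+\dots+\xi_m\sim\Lah{n}{k}{r}{s}$. Moreover, $P(1)=\binom nk z_1\cdots z_m$.
\end{proposition}

The two probabilities add up to $1$, and they are nonnegative because $i\leq S_i\leq k+i$.

\begin{proof}
Put $D_jg:=(\Delta^jg)(s)/j!$ for $j\geq0$ and $D_j:=0$ for $j<0$. The product rule for finite differences, immediate by induction on $j$, reads
\[
D_j\big[(ty+a)g(y)\big]=\big(t(s+j)+a\big)D_jg+tD_{j-1}g .
\]
Use it to remove the factors $\ell=1,\dots,n$ from $D_kf_t$, in this order. Step $\ell$ either keeps the current index $j$ and contributes $t(s+j)+r+\ell-1$, or lowers the index by one and contributes $t$. Since $D_01=1$ and $D_j1=0$ for $j\neq0$, exactly $k$ steps must lower the index. Let $S_1<\dots<S_m$ be the other steps. Before step $S_i$ the index has been lowered $S_i-i$ times, so it equals $k+i-S_i$. Thus~\eqref{eq:difference} becomes
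\[
P(t)=t^k\sum_{1\leq S_1<\dots<S_m\leq n}\ \prod_{i=1}^m\big(t(s+k+i-S_i)+r+S_i-1\big).
\]
At $t=1$ the $i$-th factor equals $z_i$, whatever the subset. This gives the value of $P(1)$, and dividing by it identifies $P(t)/P(1)$ with $\E[t^{k+\xi_1+\dots+\xi_m}]$.
\end{proof}

\subsection{Mean and variance}

\begin{proposition}\label{prop:moments}
For $m\geq1$,
\begin{equation}\label{eq:moments}
\mu=k+\sum_{i=1}^mp_i,\qquad
\sigma^2=\sum_{i=1}^mp_i(1-p_i)+R,\qquad
R:=\frac{2k(n+1)}{m+2}\sum_{1\leq i<j\leq m}\frac{x_i(1-x_j)}{z_iz_j}.
\end{equation}
\end{proposition}

\begin{proof}
We need the first two moments of the order statistics $S_i$. They are classical, and we recall their derivation. Put $S_0:=0$ and $S_{m+1}:=n+1$. The vector of gaps $G_i:=S_i-S_{i-1}$ is uniform on the $(m+1)$-tuples of positive integers with sum $n+1$. Hence the gaps are exchangeable, $\E[G_1]=(n+1)/(m+1)$, and
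\[
\E[G_1G_2]
=\binom nm^{-1}[x^{n+1}]\Big(\frac{x}{(1-x)^2}\Big)^2\Big(\frac{x}{1-x}\Big)^{m-1}
=\binom nm^{-1}\binom{n+2}{m+2}
=\frac{(n+1)(n+2)}{(m+1)(m+2)}.
\]
It follows that $\E[S_i]=(n+1)x_i=i+kx_i$. Since $S_j=n+1-(G_{j+1}+\dots+G_{m+1})$, we also have, for $i<j$,
\[
\Cov[S_i,S_j]=-i(m+1-j)\Cov[G_1,G_2]=\frac{k(n+1)}{m+2}\,x_i(1-x_j).
\]
In Proposition~\ref{prop:representation}, therefore, $\xi_i$ is a Bernoulli variable with mean $p_i$. By conditional independence, $\Cov[\xi_i,\xi_j]=\Cov[S_i,S_j]/(z_iz_j)$ for $i<j$. Summation yields~\eqref{eq:moments}.
\end{proof}

\begin{example}
For $(n,k,r,s)=(3,1,1,0)$ we have $P(t)=t(t^2+6t+11)$, so nonreal zeros do occur. Here $p_1=1/3$, $p_2=1/9$ and $R=1/27$. Formula~\eqref{eq:moments} gives $\mu=13/9$ and $\sigma^2=29/81$, in agreement with the probabilities $11/18$, $6/18$, $1/18$ of the values $1,2,3$.
\end{example}

\section{Proof of the limit theorems}\label{sec:limits}

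By Theorem~\ref{thm:BE}, $(X-\mu)/\sigma$ converges in distribution to $\Normal{0}{1}$ whenever $\sigma\to\infty$. It remains to find the asymptotics of $\sigma$ and, in parts (a) and (c), to compare $\mu$ with the stated centering.

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (a) and (b)]
We may assume $k\leq n/2$, so that $n+1\leq2(m+2)$. If $k\geq1$, then $z_i\geq i$ and hence $x_i/z_i\leq1/(m+1)$. Consequently,
\[
\sum_{i=1}^m\frac{kx_i}{z_i}\leq k,\qquad
0\leq R\leq4k\sum_{j=1}^m\frac1{z_j}\sum_{i<j}\frac{x_i}{z_i}
\leq4k\sum_{j=1}^m\frac{x_j}{z_j}\leq4k .
\]
For $k=0$ these bounds are trivial. Further, $z_1\geq k+s$, and comparison with integrals gives
\[
\sum_{i=1}^mp_i^2\leq(k+s)^2\Big(\frac1{z_1^2}+\frac1{z_1}\Big)\leq1+k+s,
\qquad
0\leq\sum_{i=1}^m\frac1{z_i}-\log\frac{n+r+s}{k+r+s}\leq\frac1{k+s}.
\]
Since $p_i=(k+s)/z_i-kx_i/z_i$, formula~\eqref{eq:moments} shows that both $\mu$ and $\sigma^2$ are equal to
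\[
(k+s)\log\frac{n+r+s}{k+r+s}+O(k+1).
\]
For constant $k$, this differs from $(k+s)\log n$ by a bounded quantity, which proves (a). If $k\to\infty$ and $k/n\to0$, it equals $(1+o(1))\,k\log(n/k)$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (c) and (d)]
In both cases $m\to\infty$ and $k/n\to\alpha\in(0,1]$. Put $b:=1/\alpha$ and $c:=b-1$, so that $n/k\to b$ and $m/k\to c$. By~\eqref{eq:zxp}, uniformly in $i\in[m]$,
\[
\frac{z_i}{k}=1+cx_i+o(1),\qquad p_i=\frac{1-x_i}{1+cx_i}+o(1).
\]
The sums in~\eqref{eq:moments} are thus Riemann sums of continuous functions, and $\sigma^2/m\to b(I_1+2I_2)>0$, where
\[
I_1:=\int_0^1\frac{x(1-x)}{(1+cx)^2}\,\dd x,\qquad
I_2:=\int_0^1\int_0^y\frac{x(1-y)}{(1+cx)(1+cy)}\,\dd x\,\dd y .
\]
In particular, $\sigma\to\infty$. If $\alpha=1$, the limit is $1/6+2/24=1/4$, which proves (d).

If $\alpha<1$, the substitutions $u=1+cx$ in $I_1$ and $u=1+cy$ in $I_2$ give
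\begin{align*}
c^3I_1&=\int_1^b\frac{(u-1)(b-u)}{u^2}\,\dd u=(b+1)\log b-2c,\\
c^4I_2&=\int_1^b(u-1-\log u)\Big(\frac bu-1\Big)\dd u=\frac{c^2-b\log^2b}{2}.
\end{align*}
Since $m/n\to c/b$, we obtain
\[
\frac{\sigma^2}{n}\to c(I_1+2I_2)=-\frac1c+\frac{(b+1)\log b}{c^2}-\frac{b\log^2b}{c^3}=v(\alpha).
\]
Finally, for $r=s=0$ the fraction defining $p_i$ lies in $[0,1]$ and has denominator at least $k$. Adding $s$ to its numerator and $r+s$ to its denominator changes it by at most $(r+s)/k$. Hence $|\mu-L(n,k,0,0)|\leq(r+s)m/k$, which is bounded. This proves (c).
\end{proof}

\begin{remark}
Fix $r,s\geq0$ and let $k=k(n)$ be any sequence with $k+s>0$ and $n-k\to\infty$. Every subsequence has a further subsequence that falls into one of the four regimes, so $\sigma\to\infty$. Thus $(X-\mu)/\sigma$ is asymptotically normal, at the rate given by Theorem~\ref{thm:BE}, even if $k/n$ does not converge.
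\end{remark}

\section{Representation in terms of Hoppe trees}\label{sec:trees}

Let $q:=r+s>0$, and consider a root with two slots, a red one of weight $r$ and a blue one of weight $s$. Each node $\ell\in[n]$ independently chooses its parent among the two slots and the nodes $1,\dots,\ell-1$, which have weight $1$, with probabilities proportional to the weights. Independently, a uniformly chosen $k$-subset of $[n]$ is marked. Let $J\subseteq[n]$ consist of the marked nodes, their ancestors in $[n]$, and the children of the blue slot. The subtree formed by $J$ and the root has $\#J$ edges.

The next result is proved in~\cite[Section~6]{IKMW} by matching recurrences for generating functions, following the treatment of $(r,s)=(1,0)$ in~\cite{HHM}. It also follows from the value of $P(1)$ alone.

\begin{theorem}[\cite{IKMW}]
The number $\#J$ has the distribution $\Lah{n}{k}{r}{s}$.
\end{theorem}

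\begin{proof}
A \emph{configuration} is a choice of all parents and of $k$ marks, and its weight is the product of the weights of the chosen parents. The total weight of all configurations on $[n]$ is $\binom nkq^{n\uparrow}$. Let $w_j$ be the total weight of those configurations on $[j]$ for which $J=[j]$.

A configuration on $[n]$ with a prescribed set $J$ of size $j$ consists of a configuration counted by $w_j$, relabeled increasingly by $J$, and of any parent other than the blue slot for each $\ell\notin J$. By~\eqref{eq:stirling}, the configurations with $\#J=j$ thus have total weight
\[
w_j\sum_{J\subseteq[n],\ \#J=j}\ \prod_{\ell\in[n]\setminus J}(r+\ell-1)=\stirling{n}{j}_rw_j .
\]
Hence $\sum_{j=k}^n\stirling{n}{j}_rw_j=\binom nkq^{n\uparrow}$ for all $n\geq k$. This triangular system has a unique solution, because $\stirling{n}{n}_r=1$. By Proposition~\ref{prop:representation}, $q^{k\uparrow}P(1)=\binom nkq^{n\uparrow}$, an identity which is trivial for $n=k=0$. So the solution is $w_j=q^{k\uparrow}\stirlingsec{j}{k}_s$, and $\P[\#J=j]$ is proportional to $\stirling{n}{j}_r\stirlingsec{j}{k}_s$.
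\end{proof}

\end{document}
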